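# The closure of the nonreal roots of bounded-height polynomials has infinitely many components at every nonpronic height

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal C_h$ denote the closure of the set of nonreal roots of integer polynomials of height at most $h$. Espigulé showed that $\mathcal C_h$ is connected precisely when $h=q(q-1)$, and conjectured that it has infinitely many components at all other heights. We prove this conjecture. The open cases were $h=1,3,4,9$ and infinitely many heights next to squares. For all sufficiently large nonpronic $h$ we determine the number of components: it is $2^{\aleph_0}$. At height one, it follows that the closure of the interior of the Barnsley–Harrington connectedness locus has infinitely many components. The proofs use no computer certificates, so they also give a short proof of the conjecture of Shmerkin and Solomyak on real double zeros.

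## 1. Introduction

Into how many pieces do the nonreal roots of bounded-height polynomials fall? For an integer $h\ge1$, let $\mathcal R_h$ be the set of roots of nonzero polynomials with integer coefficients in $[-h,h]$, and put
$$\mathcal Z_h=\overline{\mathcal R_h},\qquad \mathcal C_h=\overline{\mathcal R_h\setminus\mathbb R}.$$

Espigulé [E, Theorem A] proved that $\mathcal C_h$ is connected at the *pronic* heights $h=q(q-1)$ and has at least five components otherwise. He conjectured that there are then always infinitely many [E, Conjecture 8.1]. He proved this except at $h=1,3,4,9,25,63,81$ and at possibly one of the three *square-adjacent* heights $q^2-2,\ q^2-1,\ q^2$ for each $q\ge13$. Our first result removes all these exceptions.

**Theorem A (Dichotomy).** *If $h\ge1$ is not pronic, then $\mathcal C_h$ has infinitely many connected components with nonempty interior. Thus, at every height, $\mathcal C_h$ is either connected or has infinitely many components.*

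At all but finitely many heights we obtain the exact count.

**Theorem B (Continuum many components).** *The set $\mathcal C_h$ has $2^{\aleph_0}$ connected components for every sufficiently large nonpronic $h$, and for every square-adjacent $h\ge9$.*

### 1.1. The mechanism

Small components arise near real double zeros of series in
$$\mathcal F_h=\Big\{1+\sum_{j\ge1}a_jz^j:\ a_j\in\mathbb Z,\ |a_j|\le h\Big\}.$$
We arrange such series in a tree. Its forks are the places where one coefficient can be changed by one without losing the double zero. The difficulty is to show that the tree keeps forking.

At a last fork we would find two tails, neither of which forks again, whose values differ by exactly one. Tails that never fork are so restricted that this can be excluded.

At the heights $1,3,4$ there is a second difficulty: the separation criterion of [E] does not apply to our series. We replace it by following the difference of two series that share a double zero. Integrality of the coefficients gives a contradiction within seven steps.

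### 1.2. Real double zeros

Let $\mathcal D_h$ be the set of multiple zeros in $(0,1)$ of members of $\mathcal F_h$, and let $\mathcal A_h=\mathcal C_h\cap(0,1)$.

**Corollary 1.1.** *The following are equivalent:*

1. *$h$ is pronic;*
2. *$\mathcal C_h$ is locally connected;*
3. *$\mathcal A_h$ has finitely many components;*
4. *$\mathcal D_h$ has finitely many components.*

Shmerkin and Solomyak [SS] conjectured that $\mathcal D_1$ has infinitely many components. The first proof, which is computer-assisted, is [E, Theorem D]. It left the same question for $\mathcal A_1$ open.

The zeros of members of $\mathcal F_1$ in the open unit disk $\mathbb D$ form the connectedness locus $\mathcal M$ of Barnsley and Harrington [BH]. It is connected and locally connected [Bo].

**Corollary 1.2.** *Each of $\mathcal M\setminus\mathbb R$, $\operatorname{int}\mathcal M$ and $\overline{\operatorname{int}\mathcal M}$ has infinitely many components.*

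### 1.3. Context

We build on [E] throughout. The passage from coefficient blocks to clopen root sets is from its Section 4, and the digit range of our Section 3.2 is from its Section 6. Its Section 7 introduces the digits, remainders and moments used below. That section also contains the strategy of changing a digit at the last opportunity and showing that another opportunity follows. There the strategy is carried out by computer and yields real gaps. The digit-by-digit construction of double zeros goes back to [SS, Section 3], and the pruning in Lemma 4.2 is in the spirit of Bandt's algorithm [Ban].

Section 3 also borrows from the theory of expansions in noninteger bases. The tails that never fork are essentially the unique expansions, whose description in small bases is known [Bak, KLZ]. Two unique expansions with values differing by one appear in Sidorov's study of numbers with exactly two expansions [Si]. We prove the versions we need.

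### 1.4. Organization of the proofs

Section 2 fixes notation and states the quoted results. Section 3 proves Theorem B. Section 4 treats the heights $1,3,4$. Section 5 deduces Theorem A and the corollaries, and Section 6 states what remains open.

## 2. Remainders, double zeros and clopen sets

### 2.1. Digits

A *digit sequence* $b\in\{0,\dots,2h\}^{\mathbb N}$ encodes the series $f_b(z)=1+\sum_{j\ge1}(h-b_j)z^j\in\mathcal F_h$. Its *remainders* and *moments* at $x>1$ are
$$p_k=\sum_{j\ge1}b_{k+j}x^{-j},\qquad m_k=\sum_{j\ge1}j\,b_{k+j}x^{-j}=\sum_{j\ge0}x^{-j}p_{k+j}.$$
Define functions $P_k,M_k$ of $x$, depending only on $b_1\dots b_k$, by
$$P_0=1+\frac h{x-1},\quad M_0=\frac{hx}{(x-1)^2},\qquad P_{k+1}=xP_k-b_{k+1},\quad M_{k+1}=x(M_k-P_k).\tag{2.1}$$
The pairs $(p_k,m_k)$ obey the same recursion. Moreover $M_k=-x\,dP_k/dx$, $m_k=-x\,dp_k/dx$, and
$$P_k(x)-p_k(x)=x^kf_b(1/x).\tag{2.2}$$

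Given an interval $J=[x_-,x_+]\subset(1,\infty)$, put
$$T=\{1/x:x\in J\},\qquad \rho_k=\rho(b_1\dots b_k)=\min_JP_k .$$
If a word $u$ has nonzero last digit, let $u^-$ be the word with that digit lowered by one. Then $\rho(u^-)=\rho(u)+1$.

**Lemma 2.1.**

(i) *If $\rho_k\ge0$, then $\rho_{k+1}=\beta_k\rho_k-b_{k+1}$ for some $\beta_k\in J$ depending only on $b_1\dots b_k$.*

(ii) *Suppose that the $\rho_k$ are eventually nonnegative and bounded, and that $f_b''>0$ on $T$. Suppose also that, for some $n$, $M_n>m_n$ at $x_-$ and $M_n<m_n$ at $x_+$. Then $f_b\ge0$ on $T$, and $f_b$ has exactly one zero $t_b$ in $T$. This zero is double and lies in the interior of $T$.*

*Proof.* For (i), note that $x_-\rho_k\le\min_JxP_k\le x_+\rho_k$.

For (ii), put $\phi(x)=f_b(1/x)$. Letting $k\to\infty$ in (2.2) gives $\min_J\phi=0$. At a zero of $\phi$, differentiating (2.2) gives $M_n-m_n=-x^{n+1}\phi'(x)$. A zero at $x_-$ would have $\phi'\ge0$ and a zero at $x_+$ would have $\phi'\le0$, so neither occurs. Strict convexity gives the rest. ∎

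We call $t_b$ the *anchor* of $b$.

### 2.2. Quoted results

As in [E], a zero is *qualifying* if it is nonreal, or real and multiple. For real series with uniformly bounded coefficients, a limit in $\mathbb D$ of qualifying zeros is a qualifying zero of the limit series. We use the following results.

**(Q1)** [E, Proposition 2.1, Lemma 4.1]. Nonreal zeros in $\mathbb D$ of members of $\mathcal F_h$ lie in $\mathcal C_h$. Each $z\in\mathcal C_h$ with $|z|^{-4}>h^2+4$ is a qualifying zero of a member of $\mathcal F_h$.

**(Q2)** [E, Propositions 2.3 and 2.4]. The set $\mathcal Z_h\setminus\{0\}$ is connected. The set $\mathcal C_h\subset\mathbb C\setminus\{0\}$ is compact, is invariant under $z\mapsto-z$ and $z\mapsto1/z$, and is the closure of its interior. The last assertion rests on [CKW, E2, K].

**(Q3)** [E, Lemma 4.3]. Let $0\le W\le h$ be an integer. Consider a compact family of pairs $(f_b,t)$, $0<t<1$, with $f_b(t)=f_b'(t)=0<f_b''(t)$ and $b_j\le W$ for $j\ge2$. Suppose that $x=1/t$ always satisfies
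$$W<2(x-1),\qquad W<(x-1)^2,\qquad 2x-W>\frac{2h}{(x-1)^2}.\tag{2.3}$$
Then there is $R>0$ with the following property. Take $(f_b,t)$ in the family and $2\le k<l$ with $b_k,b_l<W$. Let $Z\subset\mathcal F_h$ consist of the series whose digits first differ from $b$ at an index in $[k,l-1]$ and are larger there. Then no member of $Z$ shares a qualifying zero within distance $R$ of $t$ with a member of $\mathcal F_h\setminus Z$.

### 2.3. Clopen root sets

The next lemma is a variant of [E, Lemma 4.2].

**Lemma 2.2.** *Let $F\in\mathcal F_h$ and $t>0$ satisfy $F(t)=F'(t)=0<F''(t)$ and $t^{-4}>h^2+4$. For every small enough closed disk $D$ about $t$ there is $N$ with the following properties.*

(i) *If $g\in\mathcal F_h$ agrees with $F$ up to degree $N$, it has exactly two zeros in $D$, counted with multiplicity, and none on $\partial D$. If they are qualifying, then $g\ge0$ on $D\cap\mathbb R$.*

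(ii) *Let $Z$ be a clopen set of such series. Let $K(Z)$ be the set of points of $\mathcal C_h\cap D$ that are qualifying zeros of members of $Z$. If no member of $Z$ shares a qualifying zero in $D$ with a member of $\mathcal F_h\setminus Z$, then $K(Z)$ is clopen in $\mathcal C_h$.*

*Proof.* Take $D\subset\{|z|^{-4}>h^2+4\}$ containing no other zero of $F$. Part (i) follows from Rouché's theorem and the positivity of $F$ at both ends of $D\cap\mathbb R$.

In (ii), the sets $K(Z)$ and $K(\mathcal F_h\setminus Z)$ are compact and disjoint, and they cover $\mathcal C_h\cap D$ by (Q1). The first lies in the interior of $D$. ∎

## 3. Continuum many components

### 3.1. A criterion

Fix an integer $0<W<h$, an interval $J$, and a word $w$ of length $n$ whose digits after the first are at most $W$. Put $L=W/(x-1)$, so that $xL=W+L$.

A *node* is a word of length $k\ge n$ that extends $w$ by digits in $[0,W]$, with $P_k\ge0$ throughout $J$ and $P_k\le L$ somewhere in $J$. Its prefixes of length at least $n$ are again nodes. A *path* is a digit sequence all of whose prefixes of length at least $n$ are nodes. A *fork* is a pair of nodes $u,u^-$. We assume:

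- **(a)** On $J$, the inequalities (2.3) hold, $x<W$, and $x^4>h^2+4$.
- **(b)** The word $w$ is a node. Moreover $M_n-P_n>W/(x-1)^2$ at $x_-$, and $M_n-P_n<0$ at $x_+$.

In particular $1<L<2$.

The *value* of $c\in\{0,\dots,W\}^{\mathbb N}$ at $x$ is $\sum c_jx^{-j}$. Let $\mathcal U$ be the set of such sequences whose remainders satisfy, for all $k\ge1$,
$$c_k<W\ \Rightarrow\ p_k(x_+)\le1,\qquad c_k>0\ \Rightarrow\ (L-p_k)(x_+)\le1.\tag{3.1}$$
This set is closed and invariant under the reflection $c_j\mapsto W-c_j$. Note that $p_k$ and $L-p_k$ are both nonincreasing in $x$.

**Lemma 3.1.** *Assume* (a) *and* (b).

(i) *Every node lies on a path. Every path has an anchor, which depends continuously on the path.*

(ii) *Let paths $b,\tilde b$ first differ at $N$, with $b_N>\tilde b_N$. Then $b_N=\tilde b_N+1$ and $t_b<t_{\tilde b}$. Moreover $\tilde p_N(x)=p_N(x)+1$ for some $x$ with $1/x\in[t_b,t_{\tilde b}]$.*

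(iii) *If $b$ is a path, $k>n$, and $b_1\dots b_k$ belongs to no fork, then $b$ satisfies* (3.1) *at $k$.*

*Proof.* (i) Append to a node the digit $\min\{W,\lfloor\beta_k\rho_k\rfloor\}$. Then $\rho_{k+1}\ge0$, and either $L-P_{k+1}=x(L-P_k)$ or $\rho_{k+1}<1<L$. So the result is a node.

For a path, $f_b''>0$ because $W<h$, and $0\le m_{n+1}\le Wx/(x-1)^2$. Hence (b) lets us apply Lemma 2.1(ii) at the index $n+1$. Continuity follows from uniqueness of the anchor.

(ii) Write $f_{\tilde b}-f_b=z^NE(z)$. Then $E(t_b)\ge0\ge E(t_{\tilde b})$. On $T$ we have $E\ge E(0)-L$, which forces $E(0)=1$. Also
$$zE'-E\le-1+\frac{Wz^2}{(1-z)^2}<0,$$
so $E(z)/z$ is strictly decreasing and $E$ has no double zero in $T$. Thus $t_b<t_{\tilde b}$, and $E$ vanishes in $[t_b,t_{\tilde b}]$.

(iii) If $b_k<W$ and $p_k(x_+)>1$, then $P_k\ge p_k>1$ on $J$, so raising $b_k$ gives a node. If $b_k>0$ and $(L-p_k)(x_+)>1$, then $L-P_k=L-p_k>1$ at $1/t_b$, so lowering $b_k$ gives a node. ∎

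**Proposition 3.2.** *Assume* (a), (b) *and the following.*

- **(c)** *For each $K$, only finitely many members of $\mathcal U$ begin with neither $0^K$ nor $W^K$.*
- **(d)** *No two members of $\mathcal U$ have values differing by $1$ at an interior point of $J$.*
- **(e)** *There is a fork.*

*Then $\mathcal C_h$ has $2^{\aleph_0}$ components.*

*Proof.* **Step 1: a node on finitely many paths lies on only one.** Otherwise take a deepest fork below it. Each of its two nodes lies on a single path. By Lemma 3.1(iii) both tails belong to $\mathcal U$, and then Lemma 3.1(ii) contradicts (d).

By (e), the compact set $\Omega$ of all paths is therefore infinite.

**Step 2: $\Omega$ is uncountable.** Suppose it is countable. Then its set of accumulation points has an isolated point $b$. Put $\beta=1/t_b$. The path $b$ meets forks at infinitely many levels $N$. For large $N$, the other node of the fork lies on finitely many paths, hence on a single path $c^N$. The tail of $c^N$ after $N$ belongs to $\mathcal U$. Call the level $N$ *$K$-simple* if this tail begins with neither $0^K$ nor $W^K$.

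We claim that, for some $K$, every fork level $N\ge K$ is followed by a $K$-simple fork level in $(N,N+K]$. If not, choose a counterexample $N_K$ for each large $K$. Along a subsequence, the tails of $b$ and of $c^{N_K}$ after $N_K$ converge to sequences $b^*$ and $c^*$, with $c^*\in\mathcal U$. By Lemma 3.1(ii), their values at $\beta$ differ by $1$.

Fix $j\ge1$. If $N_K+j$ fails to be a fork level for infinitely many of these $K$, then $b^*$ satisfies (3.1) at $j$. Otherwise, the tails of $c^{N_K+j}$ tend to $0^\infty$ or $W^\infty$ along a further subsequence. By Lemma 3.1(ii), the $j$th remainder of $b^*$ at $\beta$ is then $1$ or $L-1$, which again gives (3.1). So $b^*\in\mathcal U$, contradicting (d). This proves the claim.

Among three successive $K$-simple levels there are two, $N<N'\le N+2K$, for which $c^N$ and $c^{N'}$ leave $b$ in the same direction. By Lemma 3.1(ii), their anchors lie strictly on the same side of $t_b$. Write
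$$f_{c^N}-f_{c^{N'}}=z^NC(z).$$
Both series are nonnegative on $T$, so $C$ has a zero between the two anchors. By (c), $C$ belongs to a finite set of nonzero power series that does not depend on $N$. One of these series therefore has zeros different from $t_b$ that converge to $t_b$. This is impossible.

**Step 3: separation.** Choose a path $b$ all of whose neighbourhoods in $\Omega$ have cardinality $2^{\aleph_0}$. Let $R$ be given by (Q3) for the family of all paths. Apply Lemma 2.2 to $f_b$ with a disk $D$ of diameter less than $R$ and with $D\cap\mathbb R\subset T$.

Consider the $2^{\aleph_0}$ paths that agree with $b$ up to $N$ and are not eventually constant. Their anchors lie in $D$, after increasing $N$ if necessary. For such a path $c$, the series $f_c+z^l$ lies in $\mathcal F_h$ for infinitely many $l$. It is positive on $T$, so it has nonreal zeros tending to $t_c$. Hence $t_c\in\mathcal C_h$.

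Let two such paths $c,\tilde c$ first differ at $k$, with $c_k>\tilde c_k$, and choose $l>k$ with $\tilde c_l<W$. The set $Z$ of (Q3), formed relative to $\tilde c$, contains $f_c$ but not $f_{\tilde c}$. So $K(Z)$ is clopen in $\mathcal C_h$, contains $t_c$, and omits $t_{\tilde c}$. All these anchors therefore lie in distinct components. ∎

To check (d), reflect the sequence with the larger value. A failure of (d) then gives two members of $\mathcal U$ whose values satisfy
$$\alpha+\alpha'=L-1.\tag{3.2}$$
Neither begins with $W$, because $L-1<1<W/x$.

### 3.2. Anchors near half-integers

Let $q\ge3$, $W=2q-2$, $\delta=x-q$ and $\gamma=x\delta$.

**Lemma 3.3.** *Suppose that $0<\gamma<q-1$ on $J$, and that $\gamma$ takes no integer value in the interior of $J$. Then* (c) *and* (d) *hold.*

*Proof.* We have $0<\delta<1$ and $L-1-\delta=(q-1-\gamma)/(x-1)>0$.

In a member of $\mathcal U$, a digit below $W$ leaves a remainder at most $1$. A following digit $q$ would leave at most $\delta<L-1$, contrary to (3.1). By induction, all digits after a digit below $W$ are at most $q-1$. By reflection, all digits after a positive digit are at least $q-1$. So a member of $\mathcal U$ not beginning with $W$ is either $0^\infty$ (we write $k=\infty$) or
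$$0^{k-1}j\,(q-1)^\infty,\qquad 0<j<W,\quad j\le q-1\text{ if }k\ge2.$$
This gives (c).

Let $\xi=L/2\in(\delta,1)$ be the value of $(q-1)^\infty$. A sequence as above has value $\alpha=x^{-k}(j+\xi)$, and $x^i\alpha\le\xi$ for $i<k$. Multiplying (3.2) by $x$ gives
$$x\alpha+x\alpha'=q-2-\delta+2\xi>2\xi.$$
So we may assume $k=1$, and then $x\alpha'\equiv\xi-\delta\pmod1$. This forces $k'\ge2$ and $x\alpha'=\xi-\delta$. Hence $x^2\alpha'=q-1-\gamma+\xi>\xi$. It follows that $k'=2$ and $\gamma\in\mathbb Z$, a contradiction. ∎

Now let $q\ge4$ and $q(q-1)<h\le q(q+1)-2$. Write $h=q(q-1+\lambda)$. Put $i=1$ if $\lambda<1/2$, and $i=0$ otherwise. Take
$$w=\big(h+2q,\ h-q(q-1)-i\big),\qquad J=\{x>q:\ q-i\le2\gamma\le q-i+1\}.$$
The second digit lies in $[0,W]$, and Lemma 3.3 applies. Also $x^2=q^2+2\gamma-\delta^2>h+1$, so $x^4>h^2+4$. From (2.1),
$$P_2=\delta^2-q+i+\frac h{x-1},\qquad M_2-P_2=\frac h{(x-1)^2}-\delta^2-(2\gamma-q+i).$$
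Thus (a) and (b) follow from the four conditions
$$\begin{gathered}\frac h{(x-1)^2}<1+\delta\quad\text{and}\quad1\le xP_2<W\quad\text{on }J,\\ \frac h{(x-1)^2}<1+\delta^2\ \text{ at }x_+,\qquad \frac{h-W}{(x-1)^2}>\delta^2\ \text{ at }x_-.\end{gathered}\tag{3.3}$$

These conditions also give (e), by the parity argument of [E, Proposition 8.2]. Some path has $b_3=\lfloor\min_JxP_2\rfloor\in[1,W-1]$. If there were no fork, it would have $b_j=q-1$ for all $j\ge4$. Then $x^3(x-1)f_b(1/x)$ would be a monic integer quartic with a double root in $(q,q+1)$, hence the square of a monic integer quadratic. But its coefficient of $x^3$ is the odd number $-(2q+1)$.

**Large $q$.** Uniformly in $h$ and on $J$,
$$\delta=\tfrac12+O(1/q),\qquad \frac h{(x-1)^2}=1+O(1/q),\qquad P_2=\lambda+i-\tfrac14+O(1/q).$$
Since $\frac14\le\lambda+i-\frac14\le\frac74$, the conditions (3.3) hold for large $q$.

**Square-adjacent heights with $q\ge4$.** Let $h=q^2-s$ with $s\in\{0,1,2\}$. Then $i=0$ and $0.44<\delta<0.55$. Hence $h/(x-1)^2<1.36$ and $(h-W)/(x-1)^2>0.6$ on $J$.

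At $x_+$, for $q\ge5$, we have $\delta>1/2$ and $h/(x-1)^2<(10/9)^2<5/4$. For $q=4$ we have there $\delta>0.54$ and $h/(x-1)^2<1.28$. Finally,
$$P_2=1-\delta(1-\delta)+\frac{(1-\delta)^2-s}{x-1}\in\Big(\frac34-\frac{1.8}{3.44},\ 1\Big),$$
which gives $1<xP_2<x$. So (3.3) holds.

**Height nine.** Take $q=3$, $w=(15,3,2)$ and $J=[3.52,3.55]$. Then $1.83<\gamma<1.96$, so Lemma 3.3 applies, and (a) is immediate. Here
$$P_3=x^3-6x^2+6x+7+\frac9{x-1}$$
is convex and decreasing on $J$, with values in $[0.953,0.964]$. At $x_-$ we have $M_3-P_3>0.74>4/(x-1)^2$, and at $x_+$ we have $M_3-P_3<-0.32$. This gives (b). Since $3.35<xP_3<3.43$ and $L>1.56$, both $2$ and $3$ can be appended to $w$. This gives (e).

### 3.3. One below a pronic height

Let $h=q(q-1)-1$ with $q$ large. Put
$$W=2q-3,\qquad w=(h+2q-1,\ q-3,\ W,\ W),\qquad \varepsilon=q-x,\qquad \theta=x\varepsilon=\tfrac12-\eta q^{-2}.$$
Let $J$ be the set of $x>q-1$ with $0\le\eta\le1/5$. On $J$, the function $\eta$ increases with $x$, and $\varepsilon=1/(2q)+O(q^{-3})$. So (a) holds.

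The sequence $wW^\infty$ encodes $(1-qz)(1-qz+z^2)/(1-z)$, a series of the kind used in [E, Theorem 4.7]. By (2.2) and differentiation,
$$L-P_4=\theta(1-\theta)\frac x{x-1},\qquad M_4-P_4=\tfrac14-2\eta+O(1/q).$$
This gives (b).

In a member of $\mathcal U$, all digits after a digit below $W$ are at most $q-1$. No two consecutive ones equal $q-1$, since they would leave a remainder at most $1-\varepsilon-\theta<L-1$. By reflection, a member not beginning with $W$ is either $0^\infty$, or $0^{k-1}j$ followed by the digits $q-2$ and $q-1$ in alternation. Again $0<j<W$, and $j\le q-1$ if $k\ge2$. This gives (c).

The values $\xi_1<\xi_2$ of the two alternating sequences satisfy $x\xi_1=q-2+\xi_2$ and $x\xi_2=q-1+\xi_1$. Hence
$$\xi_1+\xi_2=L,\qquad \xi_1=1-1/q+O(q^{-2}),\qquad 0<1-\xi_2=O(q^{-2}).$$
So every nonzero value $\alpha$ of a member not beginning with $W$ has this property:

$(*)$ The first of $x\alpha,x^2\alpha,\dots$ that exceeds $1$ is congruent to $\xi_1$ or $\xi_2$ modulo $1$. In particular it lies below an integer by $O(1/q)$.

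Suppose (3.2) holds. Then $x\alpha+x\alpha'=q-3+\varepsilon+\xi_1+\xi_2$, so we may assume $x\alpha>1$. By $(*)$, $x\alpha'\equiv\varepsilon+\xi_1$ or $\varepsilon+\xi_2\pmod 1$. Neither number is congruent to $\xi_1$ or $\xi_2$. So $x\alpha'<1$, and $x\alpha'$ equals $\varepsilon+\xi_1$ or $\varepsilon+\xi_2-1$.

In the first case $x^2\alpha'=\theta+q-2+\xi_2$, contrary to $(*)$. In the second case $x^2\alpha'=\theta+\varepsilon+\xi_1-1<1$, and
$$x^3\alpha'=(x+1)\theta+\varepsilon+\xi_2-2=\frac{q-1}2+\frac{1/4-\eta}q+O(q^{-2}).$$
This lies slightly above a multiple of $1/2$, again contrary to $(*)$. So (d) holds.

If there were no fork, the reflected tail of the only path would lie in $\mathcal U$ and have value $L-P_4$ at the reciprocal of its anchor. But
$$x(L-P_4)=\frac{q+1}4+\frac1{8q}+O(q^{-2}),$$
contrary to $(*)$. So (e) holds.

*Proof of Theorem B.* Sections 3.2 and 3.3 verify the hypotheses of Proposition 3.2 at all the stated heights. ∎

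## 4. The heights 1, 3 and 4

At these heights we bound the remainders instead of the digits. We use the following data, where $n$ is the length of $w$. The last two rows come from (2.1) and are rounded to the places shown.

| | $h=1$ | $h=3$ | $h=4$ |
|---|---|---|---|
| $w$ | $222\,01\,001\,001\,0001\,0001\,001\,0^71$ | $631101111101$ | $8220111$ |
| $n,\ k_0$ | $30,\ 3$ | $12,\ 2$ | $7,\ 2$ |
| $J$ | $[1.49593,\,1.49595]$ | $[2.2270,\,2.2272]$ | $[2.582,\,2.585]$ |
| $r,\ r_0,\ \bar p$ | $0.195,\ 0.12,\ 1.2$ | $0.33,\ 0.33,\ 1.34$ | $0.4,\ 0.4,\ 1.41$ |
| $P_n(x_+)$ | $0.095$ | $0.223$ | $0.374$ |
| $M_n(x_-),\ M_n(x_+)$ | $16.6,\ -12.3$ | $3.40,\ -2.48$ | $2.58,\ -0.58$ |

The intervals were chosen around the values of $1/\min\mathcal D_h$ reported in [E, Section 7]. The word for $h=1$ is the beginning of the polynomial in [SS, Example 3.5]. We use no result of those computations. In each case $x_-^4>h^2+4$.

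### 4.1. The tree

In this section a *node* is a word that begins with $w$ or $w^-$ and has $0\le\rho_k\le1+r$ for every $k$ from $n$ to its length. Paths and forks are defined from nodes as before. Thus a node $u$ gives a fork $u,u^-$ exactly when its last digit is nonzero and $\rho(u)\le r$. Every node has a *greedy child*, with new digit $\lfloor\beta_k\rho_k\rfloor$ and $\rho_{k+1}\in[0,1)$.

**Lemma 4.1.**

(i) *The words $w,w^-$ form a fork.*

(ii) *Let $b$ be a digit sequence whose first $N$ digits form a node. If $x\in J$ and $p_N(x)\le\rho_N$, then $p_k(x)\le\bar p$ for $k_0\le k\le N$.*

(iii) *Every path has an anchor.*

(iv) *The digits of any series with a multiple zero in $T$ agree with $w$ at all indices below $k_0$.*

*Proof.* The digits of a node after position $n$ are at most $x_+(1+r)$, hence at most $1,2,3$ respectively. So $f''>0$ on $T$ for every path, and for every node followed by zeros. Indeed, for $h=3,4$ all coefficients of degree at least two are nonnegative and not all zero. For $h=1$ we have $f''\ge-2-6z+12z^2+30z^4>0$.

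(i) The convex function $f_{w0^\infty}(z)=z^nP_n(1/z)$ lies above its tangent at $1/x_+$. On $T$ this tangent is at least
$$x_+^{-n}\big(P_n(x_+)-|M_n(x_+)|\,(x_+/x_--1)\big)>0.$$
Hence $0<\rho(w)\le P_n(x_+)\le r$.

(ii) For $n\le k<N$, Lemma 2.1(i) gives
$$x(p_k-\rho_k)=(p_{k+1}-\rho_{k+1})+(\beta_k-x)\rho_k.$$
By downward induction, $p_k-\rho_k\le(x_+-x_-)(1+r)/(x_--1)<0.003$. So $p_k\le\bar p$ for $n\le k\le N$. Also $b_n+p_n\le1+\rho(w)+0.003\le\bar p$.

Continue downwards using $p_k=(b_{k+1}+p_{k+1})/x$. For $h=3$ the relevant digits are at most $1$, and $(1+\bar p)/x<\bar p$. For $h=4$ they are at most $2$, and $(2+\bar p)/x<\bar p$. For $h=1$, each digit $1$ before position $n$ is followed by two zeros, and $(1+\bar p/x^2)/x<\bar p$.

(iii) Apply (ii) to the sequences $b_1\dots b_N0^\infty$ and let $N\to\infty$. This gives $0\le m_n\le\bar px/(x-1)$ on $J$. The upper bound is less than $3.62$, $2.44$, $2.31$ respectively. By the table, Lemma 2.1(ii) applies.

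(iv) At the reciprocal of a multiple zero, $M_k=m_k\ge p_k=P_k$ for all $k$.

- For $h=3$, we have $M_1<2.22$ and $P_1>7.67-b_1$, so $b_1=6$.
- For $h=4$, we have $M_1<1.55$ and $P_1>9.1-b_1$, so $b_1=8$.
- For $h=1$, we have $M_1<4.59$ and $P_1>4.51-b_1$. If $b_1\le1$, then $M_2<1.62$ and $P_2>3.2$. If $b_1=2$ and $b_2\le1$, then $M_2<3.11$ and $P_2>2.75$, so $M_3<0.54$ and $P_3>2.1$. Hence $b_1=b_2=2$. ∎

### 4.2. A comparison lemma

The next lemma takes the place of (Q3).

**Lemma 4.2.** *Fix $x\in J$ and $0\le\ell\le\infty$. Let a digit sequence satisfy $p_j\le\bar p$ for all integers $0\le j\le\ell$, and $p_\ell\le r_0$ if $\ell<\infty$. Then no second digit sequence has both $\tilde p_0-p_0\in\mathbb Z\setminus\{0\}$ and $\tilde m_0=m_0$.*

*Proof.* Put $t=1/x$. For $h=1,3,4$ respectively, let
$$(\nu,A,B)=(9,\ 0.325,\ 8.646),\quad(4,\ 0.361,\ 3.579),\quad(3,\ 0.480,\ 2.474).$$
Note that $A+B<\nu$. We first show that every digit sequence satisfies
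$$m_j\le\nu p_j+A,\qquad\text{and}\qquad m_j\ge\nu p_j-B\ \text{ if }p_j\le\bar p.\tag{4.1}$$
The first bound follows from $t^ip_{j+i}\le p_j$ and $t^\nu m_{j+\nu}\le2ht^{\nu+1}/(1-t)^2<A$. For the second, let $c_1,c_2,\dots$ be the digits after position $j$.

- For $h=3$, we have $c_1\le2$. So $4p_j-m_j\le2\bar p+2t<B$.
- For $h=4$, we have $3p_j-m_j\le2c_1t+c_2t^2$ and $c_1\le3$. If $c_1=3$, then $c_2\le1$ and the bound is at most $6t+t^2<B$. If $c_1\le2$, it is at most $2t+\bar p<B$.
- For $h=1$, we have $7p_j-m_j\le\sum_{i\le6}(7-i)c_it^i$ and $c_1\le1$. If $c_1=0$, the sum is at most $5\bar p=6$. If $c_1=1$ and $c_2=0$, it is at most $6t+4(\bar p-t)<6.14$. Otherwise $c_1=c_2=1$, and $c_3=\dots=c_6=0$ because $t+t^2+t^6>\bar p$. The sum is then $6t+5t^2<6.246$. Adding $2p_j\le2.4$ gives the claim.

Suppose the second sequence exists. Put $d_j=\tilde p_j-p_j$ and $e_j=\tilde m_j-m_j$. Then
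$$e_0=0,\qquad d_{j+1}\equiv xd_j\pmod1,\qquad e_{j+1}=x(e_j-d_j),\qquad d_j\ge-p_j,\qquad e_j\ge-m_j.$$
By (4.1),
$$e_j<\nu(d_j+1)\qquad\text{whenever }p_j\le\bar p.\tag{4.2}$$
Hence $d_0\ge1$.

If $\ell<\infty$, then $m_\ell\le\nu r_0+A<2$. For $\ell=0$ this gives $\tilde p_0\le\tilde m_0<2$, so $d_0=1$ and $\tilde p_0\le\bar p$. That contradicts (4.2) with the two sequences exchanged. So $\ell\ge1$.

*The cases $h=3,4$.* From $m_j=p_j+tm_{j+1}$ we get $m_j\le\bar p/(1-t)<2.44$ for $j\le\ell$. But $m_1\ge-e_1=xd_0$, which settles $h=4$. For $h=3$ it forces $d_0=1$ and $m_1>2$, so $\ell\ge2$. Since $d_1\equiv x$ and $d_1\ge-1.34$, we have $d_1\ge x-3$. Then $m_2\ge-e_2\ge x(2x-3)>3.2$, a contradiction.

*The case $h=1$.* If $\ell<\infty$, then $p_{\ell+1}<0.18$ and $p_{\ell+2}<0.27$, so $m_{\ell+1},m_{\ell+2}<2.76$ by (4.1). For $j\le\ell$, the sum $p_j+tp_{j+1}$ equals $2tp_{j+1}$ if the next digit is zero, and is at most $2p_j-t$ otherwise. In both cases it is below $1.732$. Since $1.732+3.14t^2<3.14$, we get $m_j\le3.14$ for all $j\le\ell+2$. Using $d_j-e_j=-te_{j+1}\le tm_{j+1}$, we obtain
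$$-1.2\le d_j\le e_j+2.1,\qquad e_j<9(d_j+1)\qquad(j\le\ell+1).\tag{4.3}$$

The following table lists every possibility allowed by (4.3). Its entries are correct to within $0.002$ throughout $J$.

| $j$ | $d_j$ | $e_j$ | $xd_j$ | $e_{j+1}$ | possible $d_{j+1}$ |
|---|---|---|---|---|---|
| 0 | $2$ | $0$ | $2.992$ | $-2.992$ | $-1.008$ |
| 1 | $-1.008$ | $-2.992$ | $-1.508$ | $-2.968$ | none |
| 0 | $1$ | $0$ | $1.496$ | $-1.496$ | $0.496,\ -0.504$ |
| 1 | $0.496$ | $-1.496$ | $0.742$ | $-2.980$ | none |
| 1 | $-0.504$ | $-1.496$ | $-0.754$ | $-1.484$ | $0.246,\ -0.754$ |
| 2 | $0.246$ | $-1.484$ | $0.368$ | $-2.588$ | $-0.632$ |
| 3 | $-0.632$ | $-2.588$ | $-0.946$ | $-2.925$ | $-0.946$ |
| 4 | $-0.946$ | $-2.925$ | $-1.414$ | $-2.962$ | none |
| 2 | $-0.754$ | $-1.484$ | $-1.128$ | $-1.092$ | $0.872,\ -0.128$ |
| 3 | $0.872$ | $-1.092$ | $1.304$ | $-2.938$ | none |
| 3 | $-0.128$ | $-1.092$ | $-0.191$ | $-1.442$ | $-0.191$ |
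| 4 | $-0.191$ | $-1.442$ | $-0.286$ | $-1.870$ | $-0.286$ |
| 5 | $-0.286$ | $-1.870$ | $-0.429$ | $-2.369$ | $-0.429$ |
| 6 | $-0.429$ | $-2.369$ | $-0.641$ | $-2.903$ | none |

It remains to check that (4.3) was used only at indices up to $\ell+1$. This is true for the indices $0,1,2$, since $\ell\ge1$. If $j\le\ell+1$ and $d_j<-0.18$, then $p_j>0.18$, so $j<\ell$ and the next two indices are allowed. In every row with $j\ge2$, either $d_j$ or the preceding $d_{j-1}$ is below $-0.18$. So every branch ends in a contradiction. ∎

### 4.3. There is no last fork

**Lemma 4.3.** *For every fork $u,u^-$, some longer fork extends $u$ or $u^-$.*

*Proof.* Suppose not, and follow the greedy children of both nodes. By Lemma 2.1(i), each step multiplies $\rho$ by an element of $J$ and subtracts the integer part. After a nonzero digit we must have $\rho>r$, and a zero digit does not decrease $\rho$.

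Let $U$ be the set of starting points of infinite orbits of this kind that stay in $(r,1)$, where the multiplier in $J$ may change at every step. On both branches, $\rho\in U$ from the first new nonzero digit onwards. So $y=\rho(u)\in[0,r]$ satisfies
$$y\in\{0\}\cup\bigcup_{k\ge1}T^k(c+U),\qquad 1+y\in T(c'+U),\tag{4.4}$$
where $c,c'\ge1$ are the first nonzero digits on the two branches. We show that these two conditions are incompatible. All intervals below are rounded outwards.

*Height four.* In an orbit in $U$ the digit $0$ cannot occur, since $0.4x_->1$. A digit $2$ would be followed by values at most $0.585$, $0.513$ and $0.327<r$. So all digits are $1$, and $U\subset V:=[0.6309,0.6322]$.

It follows that $c=1$ and $c'=2$. Since $T(1+V)\subset V$, the first condition gives $y<0.015$ or $y>0.036$. The second gives $0.017<y<0.020$.

*Height three.* Starting from a value below $1$, a digit $2$ leaves less than $0.228$. So $c=1$, all digits in $U$ are $0$ or $1$, and $U\subset(0.33,0.8150]$. The points of $U$ with next digit $0$ are at most $0.3660$. Those whose digits begin with exactly one, exactly two, exactly three, or at least four $1$s lie respectively in
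$$[0.5971,0.6134],\quad[0.7170,0.7245],\quad[0.7709,0.7744],\quad[0.7951,0.8150].$$
Since $0.7245/x_-<r$, a digit $0$ is followed by at least three $1$s. Hence
$$U\subset[0.3461,0.3478]\cup[0.3569,0.3660]\cup V,\qquad T(1+U)\subset V:=[0.6043,0.6134]\cup[0.7170,0.8150].$$
Here $c'=2$. The two conditions in (4.4) place $y$ in the disjoint sets
$$[0,0.0332]\cup[0.0546,0.0556]\cup[0.0648,0.1644]\cup[0.2713,1]$$
and
$$[0.0533,0.0543]\cup[0.0582,0.0625]\cup[0.1693,0.2641].$$

*Height one.* Starting from a value below $1$, a nonzero digit equals $1$ and leaves less than $0.496$. Put $S=U\cap(0,0.496)$. Each $s\in S$ lies in $T^i(1+S)$ for some $i\ge1$. If $i\le2$, then $s>0.53$, which is impossible. So $i\ge3$ always, and $s\le1/(x_-^3-1)<0.42597$. Now $i\ge5$ would give $s<0.191<r$. Hence
$$S\subset T^3(1+S)\cup T^4(1+S),\qquad S\subset[0.24949,0.42597].$$
We have $T^3\subset[0.2987093,0.2987214]$ and $T^4\subset[0.1996786,0.1996894]$. Applying the inclusion three times gives
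$$S\subset[0.24949,0.27633]\cup[0.28158,0.28476]\cup[0.37323,0.38379]\cup[0.41019,0.42597].$$

On the branch of $u$, either $y=0$ or $y\in T^k(1+S)$. Separating the cases $k\ge9$, $k=8$, $k=7$ and $k\le6$, we find
$$y\in[0,0.03802]\cup[0.04981,0.05124]\cup[0.05475,0.07664]\cup[0.08190,0.08507]\cup[0.11148,1].$$

On the branch of $u^-$, the digits $11$ would leave less than $0.179<r$. So the first three digits are $101$, and $1+y\in T+T^3(1+S)$. This gives
$$y\in[0.04170,0.04975]\cup[0.05128,0.05227]\cup[0.07866,0.08185]\cup[0.08970,0.09446].$$
The last two displayed sets are disjoint. ∎

**Corollary 4.4.** *There are arbitrarily long nodes with $0<\rho\le r_0$.*

*Proof.* By Lemmas 4.1(i) and 4.3 there are arbitrarily long forks $u,u^-$. Put $y=\rho(u)$. If $0<y\le r_0$, take $u$.

If $y=0$, append $101$, $2$ or $211$ to $u^-$, for $h=1,3,4$ respectively. The resulting node has $\rho$ in $[0.10,0.11]$, $[0.22,0.23]$ or $[0.29,0.33]$.

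The remaining case is $h=1$ and $0.12<y\le0.195$. Appending $11$ to $u^-$ gives a fork whose value of $\rho$ lies in $(0,\,y-0.01)$. Repeat this until the value is at most $0.12$. ∎

### 4.4. From forks to components

**Proposition 4.5.** *For $h\in\{1,3,4\}$, the set $\mathcal C_h$ has infinitely many clopen subsets contained in $\mathbb D$. In particular it has infinitely many components.*

*Proof.* Take nodes $u_i$ of lengths $N_i\to\infty$ with $0<\rho(u_i)\le r_0$. We may assume that they converge to a path $b$, with anchor $t=1/\beta$. Apply Lemma 2.2 to $f_b$, with $D\cap\mathbb R\subset T$. Let $Z_i$ be the set of all series whose digits begin with $u_i$.

The series $f_{u_i0^\infty}\in Z_i$ is positive on $T$. For large $i$, its two zeros in $D$ are therefore nonreal conjugates. So the sets $K(Z_i)$ have positive diameters, and these diameters tend to zero. It suffices to prove that $K(Z_i)$ is clopen for all large $i$.

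Suppose not. By Lemma 2.2(ii), along a subsequence there are $g_i\in Z_i$ and $\tilde g_i\in\mathcal F_h\setminus Z_i$ with a common qualifying zero $z_i\to t$. Let $k_i\le N_i$ be the first degree at which they differ. Every limit of the $\tilde g_i$ has a multiple zero at $t$, so $k_i\ge k_0$ for large $i$ by Lemma 4.1(iv).

Let $x_i\in J$ be a point where the minimum $\rho(u_i)$ is attained. Then $f_{u_i0^\infty}(1/x_i)\to0$, so $x_i\to\beta$. By Lemma 2.2(i), $g_i(1/x_i)\ge0$ for large $i$. By (2.2), the remainders of $g_i$ thus satisfy
$$p_{N_i}(x_i)\le\rho(u_i)\le r_0.$$
Lemma 4.1(ii) then gives $p_k(x_i)\le\bar p$ for $k_i\le k\le N_i$.

Delete the first $k_i$ digits of $g_i$ and $\tilde g_i$. Pass to a subsequence along which both tails converge, the difference of the digits at $k_i$ is constant, and $N_i-k_i\to\ell\in[0,\infty]$. The first limit sequence satisfies the hypothesis of Lemma 4.2 at $x=\beta$.

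The series $(g_i-\tilde g_i)/z^{k_i}$ has a qualifying zero at $z_i$ and a nonzero integer constant term. Its limit therefore has a multiple zero at $t$. For the two limit sequences, this says that $\tilde p_0-p_0\in\mathbb Z\setminus\{0\}$ and $\tilde m_0=m_0$, contradicting Lemma 4.2. ∎

## 5. Completing the classification

*Proof of Theorem A.* By [E, Theorems B and C], the set $\mathcal C_h$ has infinitely many components for $h=7,8$, and whenever $(q-1)^2<h\le q^2-3$ with $q\ge3$ and $h\ne q(q-1)$. The other nonpronic heights are $1,3,4$, covered by Proposition 4.5, and the square-adjacent heights $h\ge9$, covered by our Theorem B.

A compact metric space with infinitely many components contains infinitely many disjoint nonempty clopen sets. By (Q2), each such subset of $\mathcal C_h$ contains a disk, and hence a component with nonempty interior. At pronic heights, $\mathcal C_h$ is connected by [E, Theorem A]. ∎

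*Proof of Corollary 1.1.* At a pronic height, $\mathcal C_h$ is locally connected, $\mathcal A_h$ is an interval, and $\mathcal D_h$ has at most two components [E, Propositions 3.2 and 3.3 and their proofs].

Now let $h$ be nonpronic. A compact set with infinitely many components is not locally connected.

Every nonempty clopen subset of $\mathcal C_h$ meets $\mathbb R$. Otherwise, since $\mathcal Z_h\setminus\mathbb R=\mathcal C_h\setminus\mathbb R$, it would be a proper clopen subset of the connected set $\mathcal Z_h\setminus\{0\}$. So $\mathcal C_h\cap\mathbb R$ has infinitely many components. By the symmetries in (Q2), so does $\mathcal A_h$.

Finally, $\mathcal A_h\subset\mathcal D_h$, and every nondegenerate interval in $\mathcal D_h$ lies in $\mathcal A_h$ [E, Lemmas 2.6 and 2.7]. Hence distinct components of $\mathcal A_h$ lie in distinct components of $\mathcal D_h$. ∎

*Proof of Corollary 1.2.* We have $\mathcal M=(\mathcal Z_1\cap\mathbb D)\setminus\{0\}$. By (Q2), each of the three sets lies in $\mathcal C_1$ and contains a dense subset of $\mathcal C_1\cap\mathbb D$. The clopen sets of Proposition 4.5 therefore cut out infinitely many distinct clopen subsets of each. ∎

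## 6. The remaining question

Theorems A and B determine the number of components at all but finitely many heights. At the others we know only that it is infinite.

**Question 6.1.** Does $\mathcal C_h$ have $2^{\aleph_0}$ components at every nonpronic height?

Step 2 of Proposition 3.2 needs the set of tails without forks to be countable. This fails for the trees of Section 4 at heights one and three.

## Proofs and computation

Every decimal estimate above comes from a displayed formula, from at most thirty steps of (2.1), or from multiplying endpoints of the stated intervals. The results of [E] used at nonpronic heights can also be checked without a computer. Its computer-assisted theorem on pronic heights enters only in the last sentence of Theorem A and in one direction of Corollary 1.1.
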